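# Demixing of strongly interacting Bose-Fermi mixtures in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a one-dimensional mixture of bosons and spinless fermions with equal masses and unequal contact repulsions $g_{bb}$ and $g_{bf}$. We prove that, in the thermodynamic limit, the mixture separates into two pure phases at some pressure if and only if $g_{bf}>2g_{bb}$. Necessity holds at every coupling and follows from a comparison of two Bethe-ansatz solutions. Sufficiency follows from a nonperturbative inequality that assigns a positive energy to every boson-fermion interface, uniformly in the particle number. Near the threshold we also derive the equation of state through third order in the inverse coupling $1/\gamma$. It places the change from random mixing to segregation at $g_{bf}/g_{bb}=2+2\pi^2/(3\gamma^2)+o(\gamma^{-2})$.

## I. Introduction

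Cold atoms in narrow waveguides realize one-dimensional (1D) gases with adjustable interactions [1]. A basic question about a mixture of bosons and fermions is whether its components stay mixed. Mean-field theory and bosonization predict separation for sufficiently strong interspecies repulsion [2], and recent numerical work refines this picture for weakly interacting bosons [3]. For equal masses and anisotropy $\eta=g_{bf}/g_{bb}=1$, however, the Bethe-ansatz solution shows no demixing [4].

Strong repulsion can be approached from the degenerate Tonks-Girardeau limit [5]. Hu, Guan and Chen [6] developed first-order perturbation theory around this limit. They found that the component densities of three and four trapped particles depend strongly on $\eta$. Their contact matrix was later identified with an XXZ spin chain, which becomes an Ising-like ferromagnet for $\eta>2$ [7]. Kolezhuk's renormalization-group estimate for Bose mixtures [8], with one component made impenetrable, gives the same threshold at zero density and a shift linear in the density. Agerskov, Reuvers and Solovej [9] proved the first-order spin-chain reduction of the energy for spinor gases, with relative error $\gamma^{-6/5}$.

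These results leave two questions open. First, an expansion whose error is proportional to the particle number cannot show that pure phases coexist at any finite coupling. Second, the first-order mixing energy vanishes at $\eta=2$, so the spin chain does not determine how the transition moves with the coupling. In this work we address both questions directly in the continuum model. We first exclude complete separation for $\eta\le2$ at all couplings. Next we prove it for $\eta>2$ at large finite coupling. We then calculate the mixing enthalpy near the threshold, and finally discuss trapped mixtures.

## II. Model and exact solutions for the pure phases and a single impurity

With $\hbar=2m=1$ and $g_{bb}=2c>0$, the Hamiltonian of $N=N_b+N_f$ particles is

$$H=-\sum_j\partial_j^2+2c\sum_{bb\ \rm pairs}\delta(x_j-x_k)+2\eta c\sum_{bf\ \rm pairs}\delta(x_j-x_k).\tag{1}$$

We fix the pressure $P$ and choose the unit of length so that the free Fermi gas at this pressure has Fermi momentum 1. Thus $P=2/(3\pi)$, $\mu_f=1$ and $\rho_f=1/\pi$. We set

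$$\gamma=c/\rho_f,\qquad \ell=2/c=2\pi/\gamma .$$

At fixed physical couplings, low pressure means small $\ell$. Below, $C$ denotes constants independent of the particle numbers and of $\ell$.

Order the particles as $x_1<\dots<x_N$. Let $\sigma_i=1$ for a boson and $\sigma_i=0$ for a fermion, and call $r_i=x_{i+1}-x_i$ the gap on bond $i$. In terms of the amplitudes $\Psi_\sigma$ of the orderings,

$$\langle H\rangle=\sum_\sigma\Big[\int|\nabla\Psi_\sigma|^2+\sum_i\frac{2}{b_i(\sigma)}\int_{r_i=0}|\Psi_\sigma|^2\Big].\tag{2}$$

Here $b_i=\ell$, $\ell/\eta$ and $0$ on boson-boson, unlike and fermion-fermion bonds, respectively. The value $b_i=0$ means that the amplitude vanishes at $r_i=0$. Different orderings are coupled only by continuity at boson-fermion contacts. We write $W$ for the number of unlike bonds.

Let $E(N_b,N_f,L)$ be the ground-state energy between hard walls. The enthalpy per particle at boson fraction $\nu$ and the mixing enthalpy are

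$$\mathcal H(\nu)=\lim_{\substack{N\to\infty\\ N_b/N\to\nu}}\frac1N\min_L\,[E+PL],\qquad \Delta(\nu)=\mathcal H(\nu)-\nu\mu_b-(1-\nu)\mu_f ,$$

where $\mu_b=\mathcal H(1)$ is the chemical potential of the pure Bose gas at pressure $P$. Placing boxes side by side shows that the limit exists and that $N\mathcal H(N_b/N)\le E+PL$ for every box. It also shows that $\Delta$ is convex and nonpositive. The mixture is *completely separated* if $\Delta\equiv0$. We shall prove the following.

**(A)** For every $\gamma>0$ there is a number $\eta_M(\gamma)>2$, defined below, such that the mixture is not completely separated for $0<\eta<\eta_M$. At large $\gamma$, $\eta_M=2+2\pi^2/(3\gamma^2)+o(\gamma^{-2})$.

**(B)** There are absolute constants $\ell_0,C>0$ such that, for $\ell\le\ell_0$, $\eta\ge1$ and every hard-wall box,

$$H+PL\ \ge\ \mu_bN_b+\mu_fN_f+\tau W-C,\qquad \tau=P\ell\Big(\frac12-\frac1\eta\Big)-C\ell^{3/2}.\tag{3}$$

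Hence the mixture is completely separated for large $\gamma$ whenever $\eta\ge2+C\gamma^{-1/2}$.

**(C)** Let $\eta=2+\lambda\ell^2$, with $\lambda\ge0$ and $0<\nu<1$ fixed. As $\ell\to0$,

$$\Delta(\nu)=-\frac P2\,\ell^3\,\max\Big(\frac16-\lambda,\,0\Big)\,\nu(1-\nu)+o(\ell^3).\tag{4}$$

In the ground state on a large ring, $\langle W\rangle/N$ tends to $2\nu(1-\nu)$ for $\lambda<1/6$ and to $0$ for $\lambda>1/6$. Here the thermodynamic limit is taken first, with $N$ and $N_f$ odd.

Together, (A) and (B) show that complete separation occurs at some pressure exactly when $g_{bf}>2g_{bb}$.

We begin with (A), which uses two known exact solutions. Put $\mathcal K_c(p)=c/[\pi(c^2+p^2)]$. The Lieb-Liniger gas is described [10] by minus its dressed energy, a function $h$ that is even, positive on $(-\Lambda,\Lambda)$, and satisfies

$$h(p)=\mu_b-p^2+\int_{-\Lambda}^{\Lambda}\mathcal K_c(p-q)h(q)\,dq,\qquad h(\pm\Lambda)=0,\qquad \int h=2\pi P=\frac43.\tag{5}$$

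Extending $h$ by zero and setting $p=0$ gives

$$\mu_b=\int_{\mathbb R}\mathcal K_c(p)\,[h(0)-h(p)]\,dp.\tag{6}$$

McGuire's solution [11] gives the energy needed to add one boson to the Fermi sea on a large ring:

$$\epsilon_M=\int_{\mathbb R}\mathcal K_{\eta c/2}(p)\,\min(p^2,1)\,dp.\tag{7}$$

This increases strictly from 0 to 1 with $\eta$. Since $0<\mu_b<1$, the equation $\epsilon_M=\mu_b$ defines a unique $\eta_M$.

At $\eta=2$ the kernels in (6) and (7) coincide, so we can compare the integrands. Differentiating (5) shows that the odd function $-h'$ solves the same integral equation with source $2p$. On $(0,\Lambda)$ the relevant kernel is $\mathcal K_c(p-q)-\mathcal K_c(p+q)$, which is positive and has norm below one. Therefore $-h'(p)>2p$ there.

It follows that $h(p)<h(0)-p^2$ for $0<|p|\le\Lambda$. Comparing areas gives $\frac43<\frac43h(0)^{3/2}$, so $h(0)>1$. Hence $h(0)-h(p)>\min(p^2,1)$ for all $p\ne0$, and

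$$\eta_M>2\quad\text{for every }\gamma.$$

For the strong-coupling expansion, note that $h\ge\Lambda^2-p^2$ implies $\Lambda\le1$. Expanding the kernel in (5) gives

$$h=\mu_b+P\ell-\tfrac1{20}P\ell^3-(1+\tfrac14P\ell^3)p^2+O(\ell^5).$$

The area condition and Eq. (7) then yield

$$\mu_b=1-P\ell+\frac{2P}{15}\ell^3+O(\ell^5),\qquad \epsilon_M=1-P\frac{2\ell}{\eta}+\frac P{20}\Big(\frac{2\ell}\eta\Big)^3+O(\ell^5).\tag{8}$$

Thus $\eta_M=2+\ell^2/6+o(\ell^2)$, as stated.

To pass from one impurity to a positive concentration, we join rings together without paying for walls. Suppose that a state on a ring of length $L$ has no bosons in an arc of length $2w$. Then

$$N\mathcal H(N_b/N)\le\langle H\rangle+PL+CN/w^2.\tag{9}$$

To prove this, take an odd number $M$ of rings, one empty and the others in the given state. Regard the ring index as an internal state of the fermions. The cyclic shift of this index is $e^A$, with $A$ real, antisymmetric and $\|A\|\le\pi$. Apply the one-body unitary $e^{t(x)A}$, where $t$ rises linearly from 0 to 1 across the arc. This reconnects the rings into a single ring of length $ML$.

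The interaction energy is unchanged, because the arcs contain no bosons. The kinetic term linear in $t'$ has zero expectation, because $A$ has zero diagonal and each ring has a definite fermion number. The quadratic term is at most $(\pi/2w)^2$ per fermion. The empty ring leaves an empty interval, in which a wall can be placed at no cost. Letting $M\to\infty$ proves (9).

Now multiply McGuire's translation-invariant eigenstate by a smooth function of the boson coordinate that vanishes on half of the ring. This costs $O(L^{-2})$. With $L=\pi N_f$, Eq. (9) gives $N\Delta(1/N)\le\epsilon_M-\mu_b+o(1)$. The right side is negative for $\eta<\eta_M$ and large $N$, which proves (A).

## III. Energy inequality for the 1D Bose-Fermi mixture

To prove (B), we make every error proportional to $W+1$ rather than to $N$. A similar strategy was used for segregation in the Falicov-Kimball model [12].

Dropping the continuity condition in (2) can only lower the energy, and it decouples the orderings. For any sequence $b=(b_i)$ with $0\le b_i\le\ell$, let $G(b)$ be the lowest energy of the form

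$$Q_b[\psi]=\int\Big(|\nabla\psi|^2+P(x_N-x_1)|\psi|^2\Big)+\sum_i\frac2{b_i}\int_{r_i=0}|\psi|^2$$

on the ordered sector of $\mathbb R^N$. After the center of mass is removed, the pressure term confines the gaps, so there is a positive ground state depending only on them. Since $L\ge x_N-x_1$, it suffices to bound $G(b(\sigma))$. We use the abbreviation

$$\tilde G(b)=G(b)+P\sum_ib_i-N.$$

Two chains can be joined at a bounded cost. Multiply their ground states by a fixed real, smooth, compactly supported function $\varphi$ of the new gap, with $\varphi(0)=0$. The kinetic cross terms vanish because $\int\varphi\varphi'=0$.

*Freezing two neighbors.* We first show that, for fixed $x_i$ and $x_{i+1}$, the remaining energy is at least $G(b)-C$. The remaining energy consists of the pressure term, the kinetic energies of the other particles, and the contact terms among those particles.

By the joining construction, it suffices to consider a chain $0<y_1<\dots<y_n$ with potential $Py_n$ and no boundary condition at 0. We must show that its energy is at least that of the unconstrained chain minus $C$.

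Map the half-line onto the line by $y=\ln(1+e^x)$. Put $\alpha_j=1-e^{-y_j}$ and $\tilde\psi(x)=\psi(y)\prod_j\sqrt{\alpha_j}$, which preserves the norm. Contact terms are multiplied by $\alpha_j$. The kinetic density of particle $j$, with respect to $dy$, becomes

$$\big|\alpha_j\partial_j\psi+\tfrac12e^{-y_j}\psi\big|^2\le\alpha_j|\partial_j\psi|^2+\tfrac14e^{-y_j}|\psi|^2 .$$

Also $x_n-x_1\le y_n+\ln_+(1/y_1)$. The energy therefore increases by at most

$$\Big\langle\tfrac14\sum_je^{-y_j}+P\ln_+(1/y_1)\Big\rangle-\sum_j\mathcal E_j,\tag{10}$$

where $\mathcal E_j$ is the kinetic energy of particle $j$ plus its contact energy with particle $j+1$, both weighted by $e^{-y_j}$.

On an interval $J$ with endpoint $z$ one has $\sup_J|f|^2\le2|f(z)|^2+2|J|\int_J|f'|^2$. Hence, for $1<j<n$, the term $\mathcal E_j$ absorbs $\frac14e^{-y_j}$ whenever $y_{j+1}-y_{j-1}\le\frac12$. The remaining particles have bounded number per unit length, so their contribution is bounded.

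For particle 1, the same inequality (if $y_2\le1$) or the Sobolev inequality (if $y_2>1$) bounds the supremum of $|\psi|^2$ over $y_1<\min(y_2,1)$ in terms of $\mathcal E_1$ and the norm. Since $\int_0^\delta\ln(1/y)\,dy\to0$ as $\delta\to0$, the logarithm contributes at most $\mathcal E_1+C$. Thus (10) is at most $C$, as required.

*Changing one bond.* Let $b'$ be obtained from $b$ by raising a single $b_i$ to $\ell$. We claim that, whatever the other bonds are,

$$\tilde G(b')\le\tilde G(b)+C_1\ell^3.\tag{11}$$

Let $\psi$ be the normalized ground state for $b$, and let $D=(\partial_{i+1}-\partial_i)/2$. Define

$$\varrho(r)=\int_{r_i=r}\psi^2,\qquad j(r)=\int_{r_i=r}\psi\,D\psi .$$

Let $e(r)$ be the density in $r_i$ of $Q_b[\psi]-G(b)\|\psi\|^2$, omitting the contact term of bond $i$. Testing the eigenvalue equation with $\psi$ times a function of $r_i$ gives

$$2j'=e,\qquad j(0)=\varrho(0)/b_i,\qquad \int_r^\infty e=-2j(r),$$

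with $j(0)=0$ if $b_i=0$.

In gap variables $D=\partial_{r_i}-\frac12(\partial_{r_{i-1}}+\partial_{r_{i+1}})$. Integrating over the adjacent gaps produces nonnegative boundary terms, so $\varrho'\le2j$. The freezing bound and the Cauchy-Schwarz inequality give

$$j'\ge j^2/\varrho-\kappa^2\varrho\tag{12}$$

with an absolute constant $\kappa>0$.

Define $b_*\in[0,b_i]$ by $\tan\kappa b_*=\kappa b_i$, and set $v(r)=\kappa\cot\kappa(r+b_*)$. As long as $v>0$,

$$(j-v\varrho)'\ge(j-v\varrho)^2/\varrho\ge0 .$$

The difference $j-v\varrho$ vanishes at $r=0$. For $b_i=0$ this uses $\varrho=o(r)$, which follows from finite kinetic energy. Therefore $j\ge v\varrho$.

Inserting this in (12) gives $j'\ge(v-\kappa^2/v)j$, so $j/\sin2\kappa(r+b_*)$ is nondecreasing. Put $r_0=\pi/(16\kappa)$, and integrate (12) against $\chi^2$, where $\chi$ is a cutoff supported in $[r_0,2r_0]$. This gives $\int\chi^2j^2/\varrho\le C$, so $j\le C$ somewhere in that interval. Consequently

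$$j(r)\le C(r+b_i),\qquad \varrho(r)\le C(r+b_i)^2\qquad(r\le r_0).\tag{13}$$

As a trial state for $b'$, take $\psi$ with $r_i$ replaced by $r_i+s$, where $s=\ell-b_i$. By (13) its squared norm is at least $1-C\ell^3$. On this state the form $Q_{b'}+Ps-G(b)$ equals

$$\frac2\ell\varrho(s)-2j(s)\le2\varrho(s)\Big(\frac1\ell-\kappa\cot\kappa\ell\Big)\le C\ell^3.$$

This proves (11).

*Shortening a run of fermions.* Consider $n_0+2$ consecutive particles joined by bonds with $b_i=0$. Let $b^{(n)}$ be the chain in which the $n_0$ inner particles are replaced by $n$. We claim that, for some $n\le n_0$,

$$\tilde G(b^{(n)})+C_1\ell^3n\le\tilde G(b)+C\ell^{3/2}.\tag{14}$$

The inner particles are free fermions between the two end particles, whose positions we call $X_-$ and $X_+$. Set $w=\ell^{-3/2}$, and let $\mathcal N$ count the inner particles within distance $6w$ of an end particle. By (13), $\langle r_i^{-2}\rangle\le C$ on these bonds. Jensen's inequality then bounds the probability that $k$ consecutive gaps sum to at most $6w$ by $Cw^2/k^2$. Summing over $k$ gives $\langle\mathcal N\rangle\le Cw$.

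Localize $X_-$ in $[-2w,-w]$. Split the state by a smooth partition $\sum_q\chi_q(X_+)^2=1$, with $\chi_q$ supported in $[(q+1)w,(q+3)w]$. These operations cost at most $C/w^2$. The pieces with $q\le1$ already have $n_0=\mathcal N$, and we leave them unchanged.

For $q\ge2$ we detach a ring of length $L_0=qw$, using the smooth folding idea of Coifman and Meyer [13]. For a one-body function $f$ and $|x|\le w$, define

$$f_1(x)=\cos\theta\,f(x)+\sin\theta\,f(x+L_0),\qquad f_2(x)=\sin\theta\,f(x)-\cos\theta\,f(x+L_0),$$

where $\theta$ goes linearly from 0 at $x=-w$ to $\pm\pi/2$ at $x=w$. Continue these functions by

- $f_1(x)=f(x)$ for $x<-w$,
- $f_1(x)=\pm f(x+L_0)$ for $x>w$,
- $f_2(x)=\pm f(x)$ for $w<x<L_0-w$.

The map $f\mapsto(f_1,f_2)$ is unitary from the line to the line plus a periodic or antiperiodic ring. Apply it to the inner fermions, and translate $X_+$ and all particles beyond it by $-L_0$.

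Both folding intervals lie between the end particles, so all boundary conditions and contact energies are preserved. The kinetic term linear in $\theta'$ cancels on averaging over the two signs. The quadratic term, summed over the pieces, is at most $C\langle\mathcal N\rangle/w^2\le C/w$. The pressure term decreases by $PL_0$, and $k$ fermions on the ring have energy at least

$$\frac{\pi^2k(k^2-1)}{3L_0^2}\ge k-PL_0-\frac C{L_0}.$$

Decompose the result according to the number $n$ of inner fermions left on the line. The mean of $\tilde G(b^{(n)})$ is then at most $\tilde G(b)+C/w$, and the mean of $n$ is at most $\langle\mathcal N\rangle\le Cw$. Since $1/w=\ell^3w=\ell^{3/2}$, this proves (14).

*Completion of the proof.* An ordering with $W$ unlike bonds has at most $W+1$ runs of fermions. Apply (14) successively to each run of length at least two. A shortened run touches at most $n+3$ bonds. Raise all bonds touching fermions to $\ell$, using (11). The result is a pure Lieb-Liniger chain $b^{\rm LL}$ of $N'\ge N_b$ particles, with

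$$\tilde G(b^{\rm LL})\le\tilde G(b(\sigma))+C\ell^{3/2}(W+1).$$

Moreover, $G(b^{\rm LL})\ge N'\mu_b-C$. To see this, join many copies of the chain at bounded cost per copy. The total length obeys the law of large numbers, so a cutoff of negligible cost per copy gives a hard-wall trial state for $\mathcal H(1)=\mu_b$.

By (8), $\mu_b-1+P\ell\ge0$, and hence $\tilde G(b^{\rm LL})\ge N_b(\mu_b-1+P\ell)-C$. Finally, there are at most $N_b-W/2$ boson-boson bonds, so

$$\sum_ib_i(\sigma)\le\ell N_b-\ell W\Big(\frac12-\frac1\eta\Big).$$

Combining these inequalities gives (3) and proves (B).

Equation (3) also controls the domain structure. The hard-wall energies of the two pure gases exceed their bulk values by bounded amounts; for the bosons this is Gaudin's boundary energy [14]. Thus, when $\tau>0$ and $L=N_b/\rho_b+N_f/\rho_f$, with $\rho_b$ the Bose density at pressure $P$, the mean number of interfaces in the ground state stays bounded as $N\to\infty$.

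## IV. Variational method near the threshold

We now prove (C), working on a ring with $N$ and $N_f$ odd. After the Girardeau sign of the fermions is removed, the ground state may be taken nonnegative and translation invariant. We label the particles cyclically from a uniformly chosen one, so that all bonds are equivalent.

The main step is to enlarge the gaps, as in the hard-rod mapping [5]:

$$s_i=y_{i+1}-y_i=r_i+m_i,\qquad m_i=\frac\ell2(\sigma_i+\sigma_{i+1}).$$

The new circumference $L'=L+\ell N_b$ is the same for all orderings. Let $\Phi(y)\propto\prod_{j<k}\sin[\pi(y_k-y_j)/L']$ be the normalized free Fermi state, with energy $E_0=\pi^2N(N^2-1)/(3L'^2)$. Writing $\Psi_\sigma=\Phi f_\sigma$ and integrating by parts in (2), we obtain for any normalized real state

$$\langle H\rangle-E_0=\mathcal D+\sum_{\sigma}\sum_{i:\,m_i>0}\int_{r_i=0}\beta_i\Psi_\sigma^2,\qquad \mathcal D=\sum_\sigma\int\Phi^2|\nabla f_\sigma|^2.\tag{15}$$

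The boundary coefficient is

$$\beta_i=\int_{y_i}^{y_{i+1}}S(y)\,dy+2\lambda\ell\,\mathbf 1_{\sigma_i\ne\sigma_{i+1}}+\Big[\frac2{m_i}-\frac{2\pi}{L'}\cot\frac{\pi m_i}{L'}\Big],\qquad S(y)=\sum_{k\ne i,i+1}\frac{(\pi/L')^2}{\sin^2[\pi(y-y_k)/L']}.$$

All terms are nonnegative, and the bracket is $O(\ell/L'^2)$.

We need two constants of the infinite Fermi sea. Its positions form the determinantal process with kernel $\sin(x-y)/[\pi(x-y)]$. The probability density of a small gap $s$ is asymptotic to $Ps^2/2$. The density at distance $d$ from a close pair tends to

$$\frac1\pi\big[1-j_0(d)^2-3j_1(d)^2\big]=\frac1\pi\sum_{n\ge2}(2n+1)j_n(d)^2,$$

where $j_n$ are spherical Bessel functions. Using $\int_{\mathbb R}j_n(x)^2x^{-2}dx=2\pi/[(2n-1)(2n+1)(2n+3)]$, we find that the mean of $S$ at a close pair is

$$\sum_{n\ge2}\frac2{(2n-1)(2n+3)}=\frac4{15}.\tag{16}$$

### Lower bound

For each $\ell$, take a ring ground state at pressure $P$, with energy $E$. Choose $N\ge\ell^{-4}$ so large that $|N_b/N-\nu|\le\ell^4$ and $(E+PL)/N\le\mathcal H(\nu)+\ell^4$. Since $E_0+PL'\ge N-C/N$, Eq. (8) gives

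$$\Delta(\nu)\ge\frac{E-E_0}N-\frac{2P}{15}\nu\ell^3-o(\ell^3).\tag{17}$$

Because $\Delta\le0$, we have $\mathcal D\le CN\ell^3$. We also have $(E_0+PL')/N\to1$, so $L/N\to\pi$ and $E/N\to1/3$.

The Hardy inequality $\int_0^R\psi^2/(r+m)^2\,dr\le2\psi(0)^2/m+4\int_0^R\psi'^2\,dr$, followed by Jensen's inequality, gives

$$\big\langle(y_{i+n}-y_i)^{-2}\big\rangle\le C/n^2.\tag{18}$$

Along a subsequence $\ell\to0$, the stationary law of $(\sigma_i,r_i)_i$ converges. We identify its positional part, estimate the energy of one bond, and then identify the law of the orderings.

*The positions.* The symmetric function $\psi=(\sum_\sigma\Psi_\sigma^2)^{1/2}$ has Lieb-Liniger energy at most $E$. Let $n(p)\in[0,1]$ be the momentum occupations of the fermionic state

$$\psi_A=\psi\prod_{j<k}\operatorname{sgn}\sin[\pi(x_k-x_j)/L].$$

Move particle $j$ by a distance $a$, past $q$ other particles. At each crossing $\psi_A$ jumps by $2\psi$. By Cauchy-Schwarz, its squared change is at most

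$$(a+2q\ell)\Big(\int_{\rm path}|\partial_j\psi|^2+c\sum_{\rm crossings}\psi^2\Big).$$

Use this bound for $q\le q_0$. For $q>q_0$ use twice the sum of the squared end values, whose integral is at most $C(a/q_0+\ell)^2$ by (18). Integrating, summing over $j$, and letting first $\ell\to0$ and then $q_0\to\infty$, we get

$$\limsup\frac1N\sum_pn(p)\,4\sin^2\frac{pa}2\le\frac{a^2}3\qquad\text{for all }a>0 .$$

The normalized momentum distributions are therefore tight. Any limit has density at most $1/2$ and second moment at most $1/3$, so it is uniform on $[-1,1]$. Hence $L^{-1}\sum_p|n(p)-\mathbf 1_{|p|\le1}|\to0$.

The one-body density matrix thus converges locally in trace norm to the Fermi projection. This makes the reduced states on bounded intervals precompact. Every limit is the Fermi sea, since a fermionic state is determined by its one-body density matrix when that matrix is a projection. The limiting gaps are therefore those of the sine process seen from a typical particle, and they form an ergodic sequence [15,16].

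*The energy of one bond.* Fix $y_k$ and $\sigma_k$ for $k\ne i,i+1$. The pair moves in $I=(y_{i-1},y_{i+2})$, with midpoint $Y$ and separation $s=s_i$. Define

$$\omega(Y)\propto\prod_{k\ne i,i+1}\sin^4[\pi(Y-y_k)/L'],\qquad\int_I\omega=1,$$

so that $(\ln\omega)''=-4S$. After absorbing a constant in $f$, we have $\Phi^2\le s^2\omega(Y)$ by concavity of $\ln\omega$. Equality holds up to a factor $1+O(s^2)$ away from the ends of $I$.

Call the frozen configuration *$M$-good* if $|I|\le M$ and both $S\le M$ and $|\omega'/\omega|\le M$ hold at some point of $I$. Its probability tends to one as $M\to\infty$, uniformly in $\ell$. Indeed, choose the point $y_i$, and use (18), the bounded mean gap, and

$$|\partial_i\ln\Phi|\,\Psi\le|\partial_i\Psi|+\Phi|\partial_if|.$$

Let $I_\varepsilon$ be the part of $I$ at distance at least $\varepsilon$ from its ends. For good configurations, $\ln\omega$ and its derivatives are bounded on $I_\varepsilon$ in terms of $M$ and $\varepsilon$. Moreover, only boundedly many frozen particles lie within $2M$ of the chosen point. Hence $\omega$, $\omega'$, $\omega S$ and $\omega'^2/\omega$ vanish uniformly at the ends of $I$. In this step, constants may depend on $M$ and $\varepsilon$.

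Consider an unlike pair, for which $m=m_i=\ell/2$. Denote its orderings $bf$ and $fb$ by $+$ and $-$. Let $\bar f_\pm$ be the mean of $f_\pm$ over the pair positions with weight $\Phi^2$, and put

$$\mathcal D_i=\sum_\pm\int\Phi^2\Big(2|\partial_sf_\pm|^2+\tfrac12|\partial_Yf_\pm|^2\Big),\qquad \bar f^2=\bar f_+^2+\bar f_-^2,\qquad R=\mathcal D_i+\ell^3\bar f^2 .$$

The integral of $R$ over good configurations is at most $C_M\ell^3$.

A log-concave weight on a convex domain satisfies a Poincaré inequality with a constant depending only on the diameter [17]. The weight $\Phi^2$ is of this kind, so

$$\int\Phi^2(f_\pm-\bar f_\pm)^2\le C\mathcal D_i.\tag{19}$$

As in Dyson's argument [18], we also estimate along lines of fixed $Y$:

$$|f(Y,s)-f(Y,s')|^2\le\Big(\frac1s-\frac1{s'}\Big)\int_s^{s'}t^2|\partial_tf|^2dt.\tag{20}$$

Together these give, for $m\le s\le\varepsilon/2$,

$$\|f_\pm(\cdot,s)-\bar f_\pm\|^2_{L^2(I_\varepsilon)}\le C\mathcal D_i/s.\tag{21}$$

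The boundary term in (15) is therefore at least

$$\ell^3\bar f^2\int_{I_\varepsilon}\omega\Big(\frac S8+\frac\lambda2\Big)-C\ell R.\tag{22}$$

Continuity forces a further energy of the same order. Exchanging the two species at contact shifts $Y$ by $\ell/2$, so

$$f_+(Y+\tfrac\ell4,m)=\Big[1-\frac\ell4\frac{\omega'}\omega+O(\ell^2)\Big]f_-(Y-\tfrac\ell4,m).\tag{23}$$

Fix a large $K$ and define $d_\pm(Y)=f_\pm(Y\pm\frac\ell4,m)-f_\pm(Y\pm\frac\ell4,K\ell)$. By (21) and (23),

$$d_+-d_-=-\frac\ell4\frac{\omega'}\omega\bar f_-+\text{constant}+\xi,\qquad\|\xi\|_{L^2(I_\varepsilon)}^2\le\frac{CR}{K\ell}.$$

By (20), the layers $m\le s\le K\ell$ above these intervals contribute to $\mathcal D_i$ at least

$$(1-o(1))\frac\ell2\int_{I_\varepsilon}\omega\,(d_+-d_-)^2\ \ge\ \frac{\ell^3\bar f_-^2}{32}\min_z\int_{I_\varepsilon}\omega\Big(\frac{\omega'}\omega-z\Big)^2-\big(CK^{-1/2}+o(1)\big)R.$$

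As $\varepsilon\to0$, integration by parts shows that the minimum tends to $4\int_I\omega S$, uniformly over good configurations. The same bound holds with $\bar f_+$. Averaging the two bounds gives an additional energy $\frac1{16}\ell^3\bar f^2\int_I\omega S$.

For two bosons we keep only the boundary term, in which $S/8+\lambda/2$ is replaced by $S$. In all cases the boundary and layer energies together are at least

$$\ell^3\bar f^2\int_I\omega\,(aS+a')-o(1)R,\qquad (a,a')=\begin{cases}(1,0)&bb,\\ (3/16,\ \lambda/2)&bf,\ fb,\\ (0,0)&ff.\end{cases}\tag{24}$$

The limits are taken in the order $\ell\to0$, $K\to\infty$, $\varepsilon\to0$. No energy is counted twice: layers of adjacent bonds are disjoint, and nonadjacent bonds involve different derivatives.

To average (24), introduce the bounded local observable

$$O=\frac3{\delta^3}\,\mathbf 1_{r_i<\delta}\,\big(aS^{(n)}+a'\big),\qquad S^{(n)}=\min\Big(n,\sum_{\substack{|k-i|\le n\\k\ne i,i+1}}(Y-y_k)^{-2}\Big)\le S(Y).$$

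By $\Phi^2\le s^2\omega$ and (19), the main term of (24), integrated over good configurations, is at least $\ell^3[\langle O\,\mathbf 1_{\rm good}\rangle-o(1)]$. Letting $M\to\infty$, we obtain for every $n$ and $\delta$

$$\liminf\frac{E-E_0}{N\ell^3}\ge\lim\langle O\rangle.\tag{25}$$

*The orderings.* Equations (21) and (23) imply $|\bar f_+-\bar f_-|^2\le CR/\ell$, whose integral over good configurations is $O(\ell^2)$. Together with (19), this shows that the limiting law is invariant under exchanging $\sigma_i$ and $\sigma_{i+1}$ at fixed gaps.

By de Finetti's theorem [16], the $\sigma_i$ given the gaps are a mixture of independent Bernoulli sequences. The mixing law is a shift-invariant function of the gaps, so it is constant by ergodicity. Orderings and gaps are therefore independent. If $\theta$ is the random Bernoulli parameter, then $\mathbb E\theta=\nu$ and

$$u:=\lim\frac{\langle W\rangle}N=\mathbb E[2\theta(1-\theta)]\le2\nu(1-\nu).$$

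The fraction of boson-boson bonds is $\nu-u/2$. Let $n\to\infty$ and then $\delta\to0$ in (25), and use (16):

$$\liminf\frac{E-E_0}{N\ell^3}\ge\frac{2P}{15}\Big(\nu-\frac u2\Big)+Pu\Big(\frac1{40}+\frac\lambda4\Big).\tag{26}$$

With (17), this becomes

$$\liminf\frac{\Delta(\nu)}{\ell^3}\ge\frac P4\Big(\lambda-\frac16\Big)u,\qquad0\le u\le2\nu(1-\nu).\tag{27}$$

### Upper bound

For $\lambda\ge1/6$, the bound $\Delta\le0$ suffices. For $\lambda<1/6$ we construct a mixed state on a ring of moderate size and use (9). Choose

$$N\simeq\ell^{-5/2},\qquad n\simeq\ell^{-9/4},\qquad w=\ell^{-2},\qquad L'=\pi N,\qquad N_b=\nu N+O(1).$$

Let particles $1,\dots,n$ be fermions, and give equal amplitude to all arrangements of the bosons among the other labels. The two bonds joining these groups are called border bonds.

To satisfy continuity we use a backflow displacement [19]. Call an unlike, non-border bond *active* if $s_i<K\ell$. Define new coordinates $z$ by moving both $y_i$ and $y_{i+1}$, for each active bond, by

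$$\zeta(s_i)=\frac\ell4(\sigma_{i+1}-\sigma_i)\,\frac{1/s_i-1/(K\ell)}{2/\ell-1/(K\ell)}.$$

The trial amplitudes are proportional to $F(r)\Phi(z)$. Here $F$ is a product of factors that rise linearly from 0 to 1 as

- each $r_{i-1}+r_i$ goes from $4K\ell$ to $5K\ell$,
- each border gap goes from 0 to $\ell$,
- $x_n-x_1$ goes from $3w$ to $4w$.

On the support of $F$, the bonds adjacent to an active bond have $z$-gaps larger than $2K\ell$. The active bonds can therefore be read off from $z$ and $\sigma$. Thus $y\mapsto z$ is injective, and it has Jacobian one because it consists of disjoint shears. At an unlike non-border contact, the two orderings give the same $z$. At fermion-fermion and border contacts the amplitude vanishes. The trial state is therefore admissible.

In the state $\Phi$, a gap is smaller than $t$ with probability $O(t^3)$, and two adjacent gaps are both smaller than $t$ with probability $O(t^8)$. On the latter event, the kinetic energy of the three particles is $O(t^6)$. These bounds follow by Taylor expansion of the determinantal density matrices. Together with (18), which also holds for $\Phi$, they show that the squared norm is

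$$1-O(N\ell^3)-O(w^2/n^2)\to1.$$

In the variables $z$, the energy is given by (15) with $f=F$, plus the following density for each active pair:

$$4\zeta'\,\partial_s\Psi\,\partial_Y\Psi+2\zeta'^2|\partial_Y\Psi|^2.\tag{28}$$

The gradient of $F$ contributes $O(N\ell^6+\ell+w^{-2})=o(N\ell^3)$. The part of (28) in which an adjacent $z$-gap is below $7K\ell$ obeys the same bound.

Elsewhere, $F$ is independent of the pair coordinates and is the same for both orderings of the pair. The first term of (28) then cancels between the orderings, since $\zeta'$ changes sign. For the second term, the density of $|\partial_Y\Phi|^2$ at a small gap $s$ is at most

$$(1+o(1))\,\pi\int_{-1}^1\!\!\int_{-1}^1\frac{dp\,dq}{(2\pi)^2}(p+q)^2\frac{(p-q)^2s^2}2=(1+o(1))\frac{2P}{15}s^2 .$$

Also

$$2\int_{\ell/2}^{K\ell}\zeta'^2s^2\,ds=\frac{\ell^3}{16\,[1-1/(2K)]}.$$

As $K\to\infty$, the backflow thus costs $P\ell^3/120$ per unlike bond.

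The boundary terms in (15) are nonnegative, so we may replace $F$ by 1 in them. By (16), they contribute $2P\ell^3/15$ per boson-boson bond and $P\ell^3(1/60+\lambda/4)$ per unlike bond, up to $o(\ell^3)$. The total per particle is $\ell^3$ times the right side of (26), with $u=2\nu(1-\nu)$.

Finally, localize $x_1$ in $[-2w,-w]$ at a cost $C/w^2$. The arc $[-w,w]$ then contains no bosons. Remove the cyclic labeling by taking the square root of the sum of the squared amplitudes over labelings. This preserves the norm and the contact conditions, and it does not increase the energy. Equation (9) now applies, with an error $CN\ell^4$.

Since $E_0+PL'\le N$, we obtain

$$\Delta(N_b/N)\le\frac P2\Big(\lambda-\frac16\Big)\nu(1-\nu)\,\ell^3+o(\ell^3).$$

Convexity and $\Delta(0)=\Delta(1)=0$ transfer this bound to $\Delta(\nu)$. Comparison with (27) proves (4). It also forces $u=2\nu(1-\nu)$ for $\lambda<1/6$ and $u=0$ for $\lambda>1/6$, along every subsequence. This proves (C).

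## V. Application to mixtures in a harmonic trap

In this section only, we use the local density approximation for a wide trap $V(x)$. We also restore the unit of length, because the pressure now varies with position. The local chemical potentials are $\mu_b^0-V(x)$ and $\mu_f^0-V(x)$.

Suppose that the condition in (B) holds at the trap center. It then holds everywhere, because $\gamma$ increases outward. By (3), the local pressure is exactly the larger of the two pure-phase pressures.

Writing the Lieb-Liniger energy density as $\rho_b^3\,\mathsf e(c/\rho_b)$, with $\mathsf e$ increasing and below $\pi^2/3$, we find $P<2\pi^2\rho_b^3/3$. Thus $\rho_b>\rho_f$ at equal pressure, and

$$\frac{d(\mu_f-\mu_b)}{dP}=\frac1{\rho_f}-\frac1{\rho_b}>0 .$$

The bosons therefore occupy the region of higher pressure. The cloud has a pure Lieb-Liniger core and pure Fermi wings, with no mixed shell. The interfaces lie at the pressure for which $\mu_f(P)-\mu_b(P)=\mu_f^0-\mu_b^0$. By (8), the length per particle jumps there by $2/c+O(c^{-3})$. The few-body profiles found at $\eta=10$ in Ref. [6], with bosons in the center, are precursors of this structure.

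## VI. Summary and outlooks

We have shown that the equal-mass 1D Bose-Fermi mixture separates completely at some pressure exactly when $g_{bf}>2g_{bb}$. The energy increases with $\eta$, so complete separation has a threshold $\eta_c(\gamma)$. Our bounds on it are

$$2<\eta_M(\gamma)\le\eta_c(\gamma)\quad\text{for all }\gamma,\qquad \eta_c(\gamma)\le2+C\gamma^{-1/2}\quad\text{for large }\gamma .$$

Near the threshold, the mixing enthalpy first appears at order $\gamma^{-3}$. The limiting density of unlike neighbors jumps from its random value to zero at $\eta=2+2\pi^2/(3\gamma^2)+o(\gamma^{-2})$. The shift of this line is therefore quadratic in the density, rather than linear as estimated in Ref. [8].

Two questions remain. Between $\eta_M$ and $2+C\gamma^{-1/2}$ we have proved only that $\Delta=o(\gamma^{-3})$, and not that it vanishes identically, so we do not know whether $\eta_c=\eta_M$. Also, (A) excludes the coexistence of two pure phases, but not that of partially mixed phases at intermediate coupling.
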